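\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mtheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}_\gamma}

\title[A short proof of fractional Gaussian stability]{A short proof of the quantitative isoperimetric inequality for the fractional Gaussian perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional perimeters, Ornstein--Uhlenbeck semigroup, noise stability, stability inequalities}
\subjclass[2010]{35R11, 49Q20, 60E15}

\begin{document}

\begin{abstract}
We give a short proof of the dimension free quantitative isoperimetric inequality of Carbotti, Cito, La Manna and Pallara for the fractional Gaussian perimeter. The deficit controls the integral of a nonnegative power series, and the linear coefficient of that series controls the squared Fraenkel asymmetry. No symmetrization and no earlier stability theorem is used.
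\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Halfspaces minimize the Gaussian perimeter at fixed Gaussian volume \cite{Bor75,SudTsi}, and Barchiesi, Brancolini and Julin \cite{BBJ} found the sharp dimension free quantitative form of this fact. Novaga, Pallara and Sire \cite{NPS} defined a fractional Gaussian perimeter $P_s^\gamma$ through the extension problem of \cite{CafSil,StiTor} and showed that halfspaces minimize it too. Carbotti, Cito, La Manna and Pallara \cite{CCLP} then proved a dimension free stability estimate for $P_s^\gamma$. Following the scheme of \cite{BCV}, they symmetrize the extension of $\chi_E$, apply the theorem of \cite{BBJ} to its level sets, and compare the asymmetry of these level sets with that of $E$. Through \cite{BBJ}, their proof depends on the regularity theory for almost minimizers of the perimeter.

Halfspaces also maximize Gaussian noise stability, by a theorem of Borell \cite{Bor85}. Quantitative versions were obtained by Mossel and Neeman \cite{MosNee} with semigroup methods, by Eldan \cite{Eld} with stochastic calculus, and by Heilman \cite{Hei} with a second variation argument. Jones \cite{Jon} has recently given a compactness proof of robustness. Since $P_s^\gamma$ can be expressed through noise stability, the estimates of \cite{Eld,Hei} offer another route to the result of \cite{CCLP}, but that route moves the work into their long proofs.

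Our purpose is to prove the theorem of \cite{CCLP} without any of these stability results. Its statement, in the notation of Sections \ref{sec:prelim} and \ref{sec:perimeter}, is as follows.

\begin{mtheorem}
Let $N\ge1$ and $s,m\in(0,1)$. There is $C_{s,m}>0$, depending only on $s$ and $m$, such that
\begin{equation}\label{eq:main}
D_s^\gamma(E):=P_s^\gamma(E)-P_s^\gamma(H)\ge C_{s,m}\,\A(E)^{\frac2s}
\end{equation}
for every measurable $E\subset\R^N$ with $\gamma(E)=m$ and $P_s^\gamma(E)<\infty$, and every halfspace $H$ with $\gamma(H)=m$.
\end{mtheorem}

The idea is to use all correlations $\rho\in(0,1)$ at once. The difference $F(\rho)$ between the noise stabilities of $H$ and $E$ is a power series with summable coefficients, and it is nonnegative by Borell's inequality. The deficit controls $\int_0^1F$. The derivative $F'(0)$ only involves the barycenters of the two sets, and it controls $\A(E)^2$. We pass from $\int_0^1F$ to $F'(0)$ by the equivalence of norms on polynomials of degree at most $n$. This gives the exponent $2+4/n$ for every $n\ge1$, which is more than \eqref{eq:main} requires.

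The ingredients have the following sources. We use Borell's inequality only in its qualitative form, and we include the short proof from \cite{MosNee}. The spectral formula for $P_s^\gamma$ is standard \cite{StiTor,CCLP}. Measuring the asymmetry by the barycenter is the approach of \cite{Eld,BBJ}. The closest earlier argument is due to De, Nadimpalli and Servedio \cite{DNS}, who made correlation inequalities quantitative by bounding the supremum of a power series from below in terms of its linear coefficient. Our Lemma \ref{lem:series} is an elementary $L^1$ variant of their bound. What we add is the observation that such a bound replaces the whole stability analysis for $P_s^\gamma$.

Section \ref{sec:prelim} fixes the notation and proves Borell's inequality. Section \ref{sec:perimeter} expresses the perimeter through noise stability. Section \ref{sec:estimates} contains the two quantitative lemmas, which are combined in Section \ref{sec:proof}. Section \ref{sec:remarks} is not needed for the Main Theorem. It discusses the constant and the infinite dimensional case, and shows how one more estimate gives the exponent $2$ expected in \cite{CCLP}.

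\section{Preliminary Results}\label{sec:prelim}

Let $\gamma=\gamma_N$ be the standard Gaussian measure on $\R^N$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2_\gamma$. We write $\varphi$ and $\Phi$ for the density and the distribution function of $\gamma_1$. With $r:=\Phi^{-1}(m)$, the halfspaces of measure $m$ are the sets $H_{\omega,r}:=\{x\cdot\omega<r\}$, $\omega\in\mathbb S^{N-1}$. The \emph{Gaussian Fraenkel asymmetry} and the (unnormalized) \emph{barycenter} of a set $E$ of measure $m$ are
\[
\A(E):=\min_{\omega\in\mathbb S^{N-1}}\frac{\gamma(E\triangle H_{\omega,r})}{m},
\qquad b(E):=\int_Ex\,d\gamma .
\]
Note that $b(H_{\omega,r})=-\varphi(r)\omega$.

For $0<\rho<1$ set
\[
T_\rho f(x):=\int_{\R^N}f\bigl(\rho x+\sqrt{1-\rho^2}\,y\bigr)\,d\gamma(y),
\]
so that $T_{e^{-t}}$ is the semigroup generated by $\Delta-x\cdot\nabla$. The normalized Hermite polynomials $h_\alpha$ form an orthonormal basis of $L^2_\gamma$, with
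\[
T_\rho h_\alpha=\rho^{|\alpha|}h_\alpha,
\qquad \int_{\R^N}|\nabla f|^2\,d\gamma=\sum_\alpha|\alpha|\,\langle f,h_\alpha\rangle^2,
\]
see \cite[Chapter 1]{Bog}. The \emph{noise stability} of $E$ is
\begin{equation}\label{eq:S}
S_\rho(E):=\langle\chi_E,T_\rho\chi_E\rangle=\sum_{k\ge0}w_k(E)\rho^k,
\qquad w_k(E):=\sum_{|\alpha|=k}\langle\chi_E,h_\alpha\rangle^2 .
\end{equation}
The Hermite polynomials of degree at most one are $1,x_1,\dots,x_N$. Hence
\begin{equation}\label{eq:w}
w_0(E)=m^2,\qquad w_1(E)=|b(E)|^2,\qquad \sum_{k\ge1}w_k(E)=m-m^2\le\frac14 .
\end{equation}

\begin{theorem}[Borell \cite{Bor85}]\label{thm:borell}
If $H$ is a halfspace and $\gamma(E)=\gamma(H)=m$, then $S_\rho(E)\le S_\rho(H)$ for every $\rho\in(0,1)$.
\end{theorem}

\begin{proof}[Proof, after \cite{MosNee}]
Let $\varphi_\rho$ be the joint density of two standard normal variables with correlation $\rho$, and let $\mu$ be the measure on $\R^N\times\R^N$ with density $\prod_i\varphi_\rho(x_i,y_i)$. Then $S_\rho(E)=\mu(E\times E)$. Integration by parts gives $\int LW\,d\mu=0$ for $W\in C^2_b$, where
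\[
L:=\Delta_x+\Delta_y+2\rho\,\nabla_x\cdot\nabla_y-x\cdot\nabla_x-y\cdot\nabla_y .
\]
For $\xi,\eta\in[0,1]$ put $p=\Phi^{-1}(\xi)$, $q=\Phi^{-1}(\eta)$ and $J(\xi,\eta):=\int_{-\infty}^p\int_{-\infty}^q\varphi_\rho$. The function $J$ is symmetric and Lipschitz, it equals $\xi\eta$ on $\{0,1\}^2$, and $J(m,m)=S_\rho(H)$. In $(0,1)^2$ we have $J_\xi=\Phi\bigl((q-\rho p)/\sqrt{1-\rho^2}\bigr)$, so
\[
J_{\xi\xi}=-\frac{\rho\,\varphi_\rho(p,q)}{\varphi(p)^2},\qquad
J_{\xi\eta}=\frac{\varphi_\rho(p,q)}{\varphi(p)\varphi(q)},\qquad
J_{\eta\eta}=-\frac{\rho\,\varphi_\rho(p,q)}{\varphi(q)^2}.
\]
Let $f=\varepsilon+(1-2\varepsilon)\chi_E$ with $0<\varepsilon<\frac12$. For $t>0$ the function $u_t=T_{e^{-t}}f$ takes values in $[\varepsilon,1-\varepsilon]$ and has bounded spatial derivatives. By the chain rule, $W_t(x,y):=J(u_t(x),u_t(y))$ satisfies
\[
\partial_tW_t-LW_t=\rho\,\varphi_\rho(p,q)\left|\frac{\nabla u_t(x)}{\varphi(p)}-\frac{\nabla u_t(y)}{\varphi(q)}\right|^2\ge0 .
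\]
Thus $\int W_t\,d\mu$ is nondecreasing in $t$. Comparing its limits at $0$ and $\infty$ gives
\[
\int J(f(x),f(y))\,d\mu\le J\Bigl(\int f\,d\gamma,\int f\,d\gamma\Bigr).
\]
As $\varepsilon\to0$ this becomes $\mu(E\times E)\le J(m,m)$.
\end{proof}

\section{Noise stability and the fractional Gaussian perimeter}\label{sec:perimeter}

As in \cite{CCLP}, the \emph{fractional Gaussian perimeter} of order $s\in(0,1)$ is
\[
P_s^\gamma(E):=\frac12\inf\bigl\{\mathcal E_s(v):\ v\in H^1_{\rm loc}(\R^{N+1}_+),\ v(\cdot,0)=\chi_E\bigr\},
\]
where
\[
\mathcal E_s(v):=\iint_{\R^{N+1}_+}\bigl(|\nabla_xv|^2+|\partial_zv|^2\bigr)z^{1-s}\,d\gamma(x)\,dz .
\]
We need the extension only to recover the following known formula.

\begin{proposition}\label{prop:formula}
There are $K_s,\kappa_s>0$, depending only on $s$, such that for every measurable $E\subset\R^N$
\begin{equation}\label{eq:formula}
P_s^\gamma(E)=\frac{K_s}{2}\sum_{k\ge1}k^{\frac s2}w_k(E)
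=\kappa_s\int_0^\infty\frac{\gamma(E)-S_{e^{-t}}(E)}{t^{1+\frac s2}}\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $K_s$ be the infimum of $\int_0^\infty(\psi'^2+\psi^2)z^{1-s}dz$ among the functions with $\psi(0)=1$. It is positive, because the Cauchy--Schwarz inequality gives
\[
|\psi(z)-\psi(0)|^2\le\frac{z^s}{s}\int_0^\infty\psi'(\zeta)^2\zeta^{1-s}\,d\zeta .
\]
If $v$ is a competitor of finite energy, the same inequality gives $\|v(\cdot,z)-\chi_E\|^2\le z^s\mathcal E_s(v)/s$. So the coefficients $v_\alpha(z):=\langle v(\cdot,z),h_\alpha\rangle$ are well defined and $v_\alpha(0^+)=\langle\chi_E,h_\alpha\rangle$. By Parseval's identity and the change of variable $\zeta=\sqrt{|\alpha|}\,z$ for $\alpha\ne0$,
\[
\mathcal E_s(v)=\sum_\alpha\int_0^\infty\bigl(v_\alpha'^2+|\alpha|v_\alpha^2\bigr)z^{1-s}\,dz
\ge K_s\sum_\alpha|\alpha|^{\frac s2}\langle\chi_E,h_\alpha\rangle^2 .
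\]
When the right side is finite, it is approached by taking $v_\alpha(z)=\langle\chi_E,h_\alpha\rangle\,\psi(\sqrt{|\alpha|}\,z)$, with $0\le\psi\le1$ almost optimal for $K_s$. This proves the first equality. The second, with $\kappa_s=sK_s/(4\Gamma(1-\frac s2))$, follows from \eqref{eq:S}, Tonelli's theorem and
\[
k^{\frac s2}=\frac{s}{2\Gamma(1-\frac s2)}\int_0^\infty\frac{1-e^{-kt}}{t^{1+\frac s2}}\,dt .\qedhere
\]
\end{proof}

\section{Estimates on the linear coefficient}\label{sec:estimates}

We first bound the linear coefficient of $S_\rho(H)-S_\rho(E)$ from below by the asymmetry. Estimates of this kind appear in \cite{Eld,BBJ}.

\begin{lemma}\label{lem:barycenter}
If $\gamma(E)=m$ and $r=\Phi^{-1}(m)$, then
\[
\varphi(r)^2-|b(E)|^2\ge\frac{m^2\varphi(r)}{4}\,\A(E)^2 .
\]
\end{lemma}

\begin{proof}
Choose $\omega\in\mathbb S^{N-1}$ with $b(E)=-|b(E)|\omega$, and set $H=H_{\omega,r}$ and $\ell(x)=r-x\cdot\omega$. The function $\chi_H-\chi_E$ has mean zero, and its product with $\ell$ is nonnegative. Therefore
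\begin{equation}\label{eq:delta}
\delta:=\varphi(r)-|b(E)|=\int_{\R^N}(\chi_H-\chi_E)\,\ell\,d\gamma=\int_{E\triangle H}|\ell|\,d\gamma .
\end{equation}
Let $a=\gamma(E\triangle H)$. Since $\varphi\le\frac12$, the slab $\{|\ell|<a/2\}$ has measure at most $a/2$. So $|\ell|\ge a/2$ on a part of $E\triangle H$ of measure at least $a/2$, and $\delta\ge a^2/4$. To conclude, note that $\varphi(r)^2-|b(E)|^2\ge\varphi(r)\delta$ and $a\ge m\A(E)$.
\end{proof}

Next we bound the linear coefficient of a power series from above by its integral.

\begin{lemma}\label{lem:series}
For every integer $n\ge1$ there is $M_n\ge1$ such that every $F(\rho)=\sum_{k\ge0}d_k\rho^k$ with $\sum_k|d_k|\le1$ satisfies
\[
\int_0^1|F(\rho)|\,d\rho\ge\left(\frac{|d_1|}{2M_n}\right)^{1+\frac2n}.
\]
\end{lemma}

\begin{proof}
The polynomials $Q$ of degree at most $n$ form a finite dimensional space, so there is $M_n\ge1$ such that $|Q'(0)|\le M_n\int_0^1|Q|$ for all of them. Given $0<\theta\le1$, take $Q(\tau)=\sum_{k\le n}d_k(\theta\tau)^k$. Since $|Q(\tau)-F(\theta\tau)|\le\theta^{n+1}$ on $[0,1]$, we get
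\[
\frac{\theta|d_1|}{M_n}\le\frac1\theta\int_0^\theta|F|+\theta^{n+1},
\qquad\text{hence}\qquad
\int_0^1|F|\ge\theta^2\left(\frac{|d_1|}{M_n}-\theta^n\right).
\]
We may assume $d_1\neq0$, and we choose $\theta^n=|d_1|/(2M_n)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
Consider
\[
F(\rho):=S_\rho(H)-S_\rho(E)=\sum_{k\ge0}d_k\rho^k,\qquad d_k:=w_k(H)-w_k(E).
\]
By \eqref{eq:w} we have $d_0=0$, $\sum_k|d_k|\le1$ and $d_1=\varphi(r)^2-|b(E)|^2$. By Theorem \ref{thm:borell}, $F\ge0$ on $(0,1)$. In particular $P_s^\gamma(H)\le P_s^\gamma(E)<\infty$, and we may subtract the identities \eqref{eq:formula} for $E$ and $H$. Since $t^{1+s/2}\le\max\{1,t^2\}\le e^t$ for $t>0$, we obtain
\begin{equation}\label{eq:deficit}
D_s^\gamma(E)=\kappa_s\int_0^\infty\frac{F(e^{-t})}{t^{1+\frac s2}}\,dt
\ge\kappa_s\int_0^\infty F(e^{-t})e^{-t}\,dt=\kappa_s\int_0^1F(\rho)\,d\rho .
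\end{equation}
Lemmas \ref{lem:series} and \ref{lem:barycenter} now give, for every $n\ge1$,
\begin{equation}\label{eq:everyn}
D_s^\gamma(E)\ge\kappa_s\left(\frac{d_1}{2M_n}\right)^{1+\frac2n}
\ge\kappa_s\left(\frac{m^2\varphi(r)}{8M_n}\,\A(E)^2\right)^{1+\frac2n}.
\end{equation}
Take $n=\lceil 2s/(1-s)\rceil$, so that $1+\frac2n\le\frac1s$. The quantities in parentheses are at most $1$, so \eqref{eq:main} holds with
\[
C_{s,m}=\kappa_s\left(\frac{m^2\,\varphi(\Phi^{-1}(m))}{8M_n}\right)^{\frac1s}.\qedhere
\]
\end{proof}

\section{Further remarks and open problems}\label{sec:remarks}

The constant $M_n$ can be made explicit. The Legendre polynomials $L_j$ of the interval $[0,1]$ satisfy $|L_j|\le1$, $\int_0^1L_j^2=1/(2j+1)$ and $|L_j'(0)|=j(j+1)$. Expanding $Q$ in this basis shows that one may take
\[
M_n=\sum_{j=1}^n(2j+1)j(j+1)=\tfrac12\,n(n+1)^2(n+2).
\]

The infinite dimensional case is left open in \cite[Section 6]{CCLP}, because the regularity theory behind \cite{BBJ} is not available there. Our proof applies to $\R^{\mathbb N}$ with the product Gaussian measure, where $P_s^\gamma$ is given by \eqref{eq:formula} and $\omega$ ranges over the unit sphere of $\ell^2$. Indeed, $b(E)\in\ell^2$ by Bessel's inequality, and Theorem \ref{thm:borell} extends by approximating $E$ in measure with cylindrical sets. Sections \ref{sec:estimates} and \ref{sec:proof} are then unchanged.

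By \eqref{eq:everyn}, every exponent larger than $2$ is admissible. The exponent $2$ itself is reached if Lemma \ref{lem:series} is replaced by a closer look at small $\rho$. A bound on $F(\rho)$ similar to the one below was proved by variational methods in \cite{Hei}, for sets whose barycenter stays away from zero. The need to truncate the distance $|\ell|$ goes back to \cite[Section 1.1]{Eld}.

\begin{proposition}
Under the assumptions of the Main Theorem, $D_s^\gamma(E)\ge c_m\kappa_s\,\A(E)^2$, where $c_m>0$ depends only on $m$.
\end{proposition}

\begin{proof}
Here $c,C,\rho_0,\sigma_0$ denote positive constants depending only on $m$. Take $H$, $\ell$, $\delta$ and $a$ as in the proof of Lemma \ref{lem:barycenter}, and rotate so that $\omega=e_1$. Set
\[
g:=\chi_H-\chi_E,\qquad \sigma:=\int_{\R^N}|g|\min\{|\ell|,1\}\,d\gamma .
\]
The slab argument in that proof gives $\sigma\ge a^2/4\ge m^2\A(E)^2/4$. By \eqref{eq:deficit}, it is therefore enough to show that $F(\rho)\ge c\rho\sigma$ for $\rho\le\rho_0$. Let $\rho\le\frac14$ and write
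\[
F(\rho)=2\langle g,T_\rho\chi_H\rangle-\langle g,T_\rho g\rangle .
\]

The function $T_\rho\chi_H(x)=u(x_1):=\Phi\bigl((r-\rho x_1)/\sqrt{1-\rho^2}\bigr)$ is decreasing in $x_1$, and $u'\le-c\rho$ on $[r-1,r+1]$. Since $g$ has mean zero,
\[
\langle g,T_\rho\chi_H\rangle=\int_{\R^N}|g|\,|u(x_1)-u(r)|\,d\gamma\ge c\rho\sigma .
\]

For the second term, split $g=g_0+g_1$ with $g_0=g\chi_{\{|\ell|\le1\}}$, so that $\|g_1\|^2=\int|g_1|\,d\gamma\le\sigma$. The operator $T_{1/2}$ is the product of its one dimensional version $R$, acting on $x_1$, and of a contraction acting on the other variables $x'$. The kernel of $R$ with respect to $d\gamma_1(y)$ is at most $2e^{y^2/2}$, which is bounded for $|y-r|\le1$. The slab argument on each line thus yields
\[
|Rg_0(x_1,x')|^2\le C\left(\int_\R|g_0(y,x')|\,d\gamma_1(y)\right)^2\le 4C\int_\R|g_0(y,x')|\,|r-y|\,d\gamma_1(y).
\]
Integrating and adding the contribution of $g_1$, we find $\|T_{1/2}g\|^2\le C\sigma$. The Hermite component of $g$ of degree zero vanishes. The component of degree one has norm $|b(H)-b(E)|=\delta$, and by \eqref{eq:delta} and H\"older's inequality
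\[
\sigma\le\delta\le\sigma+\sigma^{3/4}\|\ell\|_{L^4_\gamma}\le C\sigma^{3/4}.
\]
As $\rho^k\le16\rho^24^{-k}$ for $k\ge2$, we have $\langle g,T_\rho g\rangle\le\rho\delta^2+16\rho^2\|T_{1/2}g\|^2$. Altogether,
\[
F(\rho)\ge\rho\sigma\bigl(c-C\sqrt\sigma-C\rho\bigr).
\]
This proves the claim when $\sigma\le\sigma_0$, for $\sigma_0$ and $\rho_0$ small enough. If $\sigma>\sigma_0$, we use $d_1\ge\varphi(r)\delta\ge\varphi(r)\sigma$ to get $F(\rho)\ge d_1\rho-\rho^2\ge\frac12\varphi(r)\rho\sigma$ for $\rho\le\frac12\varphi(r)\sigma_0$.
\end{proof}

Finally, \eqref{eq:deficit} discards the singularity of the weight at $t=0$, which is responsible for the growth of $P_s^\gamma$ as $s\to1^-$. For this reason our estimates, like that of \cite{CCLP}, do not recover the theorem of \cite{BBJ} in the limit. We do not know whether an equally elementary argument gives $(1-s)D_s^\gamma(E)\ge c_m\A(E)^2$ uniformly for $s$ close to $1$.

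\end{document}
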